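\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AdS}{\mathbf{AdS}^{4n+3}(\mathbb H)}
\newcommand{\DV}{\Delta_{\mathcal V}}

\title{The horizontal heat kernel on the quaternionic anti-de Sitter spaces from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short real-variable proof of the formula of Baudoin, Demni and Wang for the horizontal heat kernel of the quaternionic anti-de Sitter fibration. Each Chebyshev mode of the horizontal heat flow, multiplied by an exponential in time, defines a solution of the ordinary heat equation on real hyperbolic space. The maximum principle identifies this solution, and its value at the origin gives the formula.
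\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to compute by elementary means the horizontal heat kernel of the fibration
\[
\mathbf{SU}(2)\to\AdS\to\bH H^n,\qquad n\ge1 .
\]
Issued from the origin, this kernel is a function $p_t(r,\eta)$ of the radial coordinate $r$ of the base and the radial coordinate $\eta$ of $\mathbf{SU}(2)$. In these variables the horizontal Laplacian and the volume measure are
\[
L=\partial_r^2+\big((4n-1)\coth r+3\tanh r\big)\partial_r+\tanh^2r\,\big(\partial_\eta^2+2\cot\eta\,\partial_\eta\big),
\]
\[
d\nu=\frac{8\pi^{2n+1}}{\Gamma(2n)}\sinh^{4n-1}r\,\cosh^3r\,\sin^2\eta\;dr\,d\eta .
\]
The answer involves the classical heat kernel of the real hyperbolic space $H^{4n+3}$, whose value at distance $\delta$ is (see \cite{GN})
\begin{equation}\label{q}
q_t(\cosh\delta)=\frac{e^{-(2n+1)^2t}}{(2\pi)^{2n+1}\sqrt{4\pi t}}\Big(-\frac1{\sinh\delta}\frac{d}{d\delta}\Big)^{2n+1}e^{-\delta^2/(4t)} .
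\end{equation}

\begin{theorem}[Baudoin--Demni--Wang \cite{BDW}]\label{main}
For $t>0$, $r\ge0$ and $\eta\in[0,\pi)$,
\begin{align}
&p_t(r,\eta)\nonumber\\
&=\frac2\pi\int_0^\infty\frac{\sinh u}{\sin\eta}\Big\{\sum_{m\ge0}e^{-m(m+2)t}\sin[(m+1)\eta]\sinh[(m+1)u]\Big\}q_t(\cosh r\cosh u)\,du\label{first}\\
&=\frac{e^t}{\sqrt{\pi t}}\sum_{k\in\Z}\int_0^\infty\frac{\sinh u\,\sin\big(\frac{(\eta+2k\pi)u}{2t}\big)}{\sin\eta}\,e^{\frac{u^2-(\eta+2k\pi)^2}{4t}}q_t(\cosh r\cosh u)\,du .\label{second}
\end{align}
At $\eta=0$, each expression stands for its limit as $\eta\to0$.
\end{theorem}

Two methods are given in \cite{BDW}. They reappear in the monograph \cite[Section 7.1.3]{book} and are adapted to the octonions in \cite{BC}.
\begin{itemize}
\item The first introduces a heat kernel for the d'Alembertian, an operator of indefinite signature, and performs a Wick rotation in the fiber. Its authors leave out some technical details and rely on the second method for them.
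\item The second expands $p_t$ in Chebyshev polynomials and imports the explicit hypergeometric wave kernels of Intissar and Ould Moustapha \cite{IOM}. It then passes from waves to heat by a spectral formula and repeated integrations by parts.
\end{itemize}
For the complex fibration, the wave kernel method is that of Baudoin and Demni \cite{BD}. Earlier, Wang \cite{W}, extending a result of Bonnefont \cite{Bo}, found the complex formula by analytic continuation and then verified that it is the fundamental solution.

The present proof rests on one observation. Let $U_m$ be the Chebyshev polynomial of the second kind. Because $\tanh^2r+\cosh^{-2}r=1$,
\begin{center}
if $g(s,r)\,U_m(\cos\eta)$ solves the horizontal heat equation,\\[2pt]
then $e^{m(m+2)s}g(s,r)\,U_m(\cosh u)$ solves the heat equation on $H^{4n+3}$.
\end{center}
Writing the value of each solution at the origin by means of its own heat kernel gives the Chebyshev coefficients of $p_t$, with their normalization. The function $g$ is never computed. No wave kernel, hypergeometric function, analytic continuation or semigroup of the d'Alembertian is needed. In contrast with a verification, we neither differentiate the integral \eqref{first} nor study its limit as $t\to0$.

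Several ingredients are borrowed. The operator identities \eqref{ops}, in radial form, and the Chebyshev expansion are in \cite{BDW}; we rederive what we use. Replacing $U_m(\cos\eta)$ by $U_m(\cosh u)$ is an elementary instance of the duality of Flensted-Jensen \cite{FJ}. Lemma \ref{unique} is a classical uniqueness argument of Tychonoff type. The tail bound on $q_t$ and the final Poisson summation are used as in \cite{W} and \cite{BD}. Our contribution is to transfer solutions of the Cauchy problem instead of kernels, so that the weak maximum principle is all the justification required.

Section \ref{geometry} sets up common coordinates on the two spaces, and Section \ref{kernel} proves the theorem. Section \ref{twistor} records a consequence for the twistor space.

\section{Geometry of the anti-de Sitter and real hyperbolic spaces}\label{geometry}

\subsection{The two quadrics and their heat semigroups}

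For $y=(y_0,y_1,y_2,y_3)\in\R^4=\bH$, put $Q_\pm(y)=y_0^2\pm(y_1^2+y_2^2+y_3^2)$. With $x\in\R^{4n}=\bH^n$, set
\[
\AdS=\{|x|^2-Q_+(y)=-1\},\qquad H^{4n+3}=\{|x|^2-Q_-(y)=-1,\ y_0>0\}.
\]
The metrics are induced by $|dx|^2-Q_\pm(dy)$, and their Laplace--Beltrami operators are denoted by $\square$ and $\Delta$ respectively. Both spaces have the origin $o=(0,1)$.

The fibers of $\AdS$ are the orbits of the action $(x,y)\mapsto(ax,ay)$ of the unit quaternions $a$. Its generators $T_1,T_2,T_3$ are orthonormal and timelike, and their integral curves are geodesics. The horizontal Laplacian, which is the trace of the Hessian over the directions orthogonal to the fibers, is therefore
\[
L=\square+\DV,\qquad \DV=T_1^2+T_2^2+T_3^2 .
\]

We take for granted the standard facts that define the two heat kernels (see \cite{S,B,GN}). The operators $L$ and $\Delta$ are essentially self-adjoint on $C_c^\infty$, and generate sub-Markov semigroups with smooth kernels with respect to volume. For $F\in C_c^\infty$, the functions $e^{sL}F$ and $e^{s\Delta}F$ are bounded, continuous for $s\ge0$, and smooth solutions of the respective heat equations for $s>0$. The kernel of $e^{tL}$ issued from $o$ is $p_t$.

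\subsection{Cylindrical coordinates}

On both spaces write $|x|=\sinh r$ and $y=(\cosh r)\,\omega$, so that $Q_\pm(\omega)=1$. The coordinates $(x,\omega)$ are global diffeomorphisms
\[
\AdS\simeq\R^{4n}\times\bS^3,\qquad H^{4n+3}\simeq\R^{4n}\times H^3 .
\]
We put $\omega_0=\cos\eta$ on $\bS^3$ and $\omega_0=\cosh u$ on $H^3$. On $H^{4n+3}$, the distance $\delta$ from $o$ is given by
\[
z:=\cosh\delta=y_0=\cosh r\cosh u .
\]
Substitution in $|dx|^2-Q_\pm(dy)$ gives the two metrics
\[
dr^2+\sinh^2r\,g_{\bS^{4n-1}}-\cosh^2r\,g_{\bS^3},\qquad dr^2+\sinh^2r\,g_{\bS^{4n-1}}+\cosh^2r\,g_{H^3}.
\]
Let $J(r)=|\bS^{4n-1}|\,|\bS^2|\sinh^{4n-1}r\cosh^3r$ and $D=J^{-1}\partial_r(J\partial_r)$. In the variables $(r,\eta)$ and $(r,u)$, the volume measures are
\begin{equation}\label{vol}
J(r)\sin^2\eta\,dr\,d\eta=d\nu\qquad\text{and}\qquad J(r)\sinh^2u\,dr\,du .
\end{equation}
On functions of $(r,\omega)$, the first metric gives $\square=D-\cosh^{-2}r\,\Delta_{\bS^3}$. On the same functions $\DV=\Delta_{\bS^3}$, since the action fixes $r$ and sends $\omega$ to $a\omega$. Reading $\Delta$ off the second metric, we obtain on functions of $(r,\omega)$
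\begin{equation}\label{ops}
L=D+\tanh^2r\,\Delta_{\bS^3},\qquad \Delta=D+\frac1{\cosh^2r}\,\Delta_{H^3}.
\end{equation}

\subsection{Symmetries}\label{sym}

An isometry of $\AdS$ that permutes the fibers commutes with $L$, hence with $e^{sL}$. Applying this to $(x,y)\mapsto(ax,ay)$ and differentiating in $a$ shows that $\DV e^{sL}F=e^{sL}\DV F$ for $F\in C_c^\infty$. It also applies to the maps
\[
(x,y)\mapsto(axA,\,aya^{-1}),\qquad |a|=1,\quad A\in\mathbf{Sp}(n),
\]
which fix $o$ and whose orbits are the level sets of $(r,\eta)$. Thus $p_t$ depends only on $(r,\eta)$, and so does $e^{sL}F$ whenever $F$ does.

\section{The subelliptic heat kernel}\label{kernel}

We fix $t>0$; constants may depend on $n$ and $t$. Carrying out the derivatives in \eqref{q} gives $e^{-\delta^2/(4t)}(\sinh\delta)^{-(2n+1)}$ times a polynomial in $\delta$ and $\coth\delta$. Since $q_t$ is continuous at $\delta=0$, $2n+1>2$ and $\delta\ge u$, it follows that
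\begin{equation}\label{tail}
0\le q_t(\cosh r\cosh u)=q_t(\cosh\delta)\le Ce^{-2\delta-\delta^2/(4t)}\le Ce^{-2u-u^2/(4t)} .
\end{equation}

\subsection{A maximum principle}

\begin{lemma}\label{unique}
Let $w$ be continuous on $[0,t]\times H^{4n+3}$ and a smooth solution of $\partial_sw=\Delta w$ for $s>0$. If $|w|\le Kz^m$ for some $K>0$ and some integer $m\ge0$, then
\[
w(t,o)=\int_{H^{4n+3}}q_t(z)\,w(0,\cdot)\,d\mathrm{vol}.
\]
\end{lemma}

\begin{proof}
On functions of $\delta$ we have $\Delta=\partial_\delta^2+(4n+2)\coth\delta\,\partial_\delta$, so that
\[
\Delta z^{m+1}=c\,z^{m+1}-m(m+1)z^{m-1},\qquad c=(m+1)(m+4n+3).
\]
Hence $b=Ke^{cs}z^{m+1}$ satisfies $\partial_sb\ge\Delta b$. Let $0\le\chi_R\le1$ be a smooth compactly supported function equal to $1$ on $\{z\le R\}$, and let $w_R=e^{s\Delta}(\chi_Rw(0,\cdot))$, which is a bounded solution, continuous up to $s=0$. The inequality
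\[
|w-w_R|\le b/R
\]
holds at $s=0$. It also holds for all $s\in[0,t]$ where $z$ is large, because $w-w_R=O(z^m)$. By the weak maximum principle on large balls, it holds everywhere. Evaluate it at $(t,o)$ and let $R\to\infty$. Dominated convergence applies, since $q_t(z)z^m$ is integrable by \eqref{tail}.
\end{proof}

\subsection{The Chebyshev coefficients of the kernel}

The polynomial $U_m$ has degree $m$ and satisfies
\[
U_m(\cos\eta)=\frac{\sin[(m+1)\eta]}{\sin\eta},\qquad U_m(\cosh u)=\frac{\sinh[(m+1)u]}{\sinh u}.
\]
For a function $\varphi$ of $\eta$ alone, or of $u$ alone,
\[
\Delta_{\bS^3}\varphi=\frac{(\partial_\eta^2+1)(\varphi\sin\eta)}{\sin\eta},\qquad
\Delta_{H^3}\varphi=\frac{(\partial_u^2-1)(\varphi\sinh u)}{\sinh u}.
\]
So, with $\lambda=m(m+2)$, the function $U_m(\omega_0)$ is an eigenfunction with eigenvalue $-\lambda$ on $\bS^3$ and $+\lambda$ on $H^3$. Any smooth eigenfunction $\varphi(\eta)$ on $\bS^3$ with eigenvalue $-\lambda$ is a multiple of it, because $\psi=\varphi\sin\eta$ solves $\psi''=-(m+1)^2\psi$ with $\psi(0)=0$.

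\begin{proposition}\label{coef}
For $r\ge0$ and $m\ge0$,
\begin{equation}\label{key}
\int_0^\pi p_t(r,\eta)\,U_m(\cos\eta)\sin^2\eta\,d\eta
=e^{-m(m+2)t}\int_0^\infty q_t(\cosh r\cosh u)\,U_m(\cosh u)\sinh^2u\,du .
\end{equation}
\end{proposition}

\begin{proof}
Take $f\in C_c^\infty((0,\infty))$ and put $v=e^{sL}\big(f(r)U_m(\omega_0)\big)$ on $\AdS$. By Section \ref{sym}, $v$ depends only on $(s,r,\eta)$ and satisfies $\Delta_{\bS^3}v=-\lambda v$. Hence
\[
v(s,x,\omega)=g(s,x)\,U_m(\omega_0),\qquad\omega\in\bS^3 .
\]
The function $g(s,x)=v(s,x,1)/(m+1)$ is bounded, radial in $x$, continuous for $s\ge0$ and smooth for $s>0$. It equals $f(r)$ at $s=0$, and $\partial_sg=(D-\lambda\tanh^2r)g$ by \eqref{ops}.

Now define a function on $[0,t]\times H^{4n+3}$ by
\[
w(s,x,\omega)=e^{\lambda s}g(s,x)\,U_m(\omega_0),\qquad\omega\in H^3 .
\]
It is smooth for $s>0$, and by \eqref{ops} again,
\[
\partial_sw=\big(D+\lambda-\lambda\tanh^2r\big)w=\Big(D+\frac{\lambda}{\cosh^2r}\Big)w=\Delta w
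\]
where $r>0$, hence everywhere by continuity. Moreover $|w|\le Kz^m$, since $1\le\omega_0\le z$. Lemma \ref{unique} gives
\[
\int p_t\,f(r)U_m(\cos\eta)\,d\nu=v(t,o)=e^{-\lambda t}w(t,o)=e^{-\lambda t}\int_{H^{4n+3}}q_t(z)f(r)U_m(\cosh u)\,d\mathrm{vol}.
\]
By \eqref{vol}, this says that the two sides of \eqref{key} have the same integral against $f(r)J(r)\,dr$, for every $f$. Both are continuous in $r\ge0$, the right side by \eqref{tail}, so they are equal.
\end{proof}

\subsection{Integral representations}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a_m(r)$ denote the right side of \eqref{key}. The functions $\sqrt{2/\pi}\,U_m(\cos\eta)$ form an orthonormal basis of $L^2([0,\pi],\sin^2\eta\,d\eta)$. Proposition \ref{coef} therefore gives, in this space,
\begin{equation}\label{series}
p_t(r,\eta)=\frac2\pi\sum_{m\ge0}a_m(r)\,U_m(\cos\eta).
\end{equation}
We have $|U_m(\cos\eta)|\le m+1$. With $j=m+1$ we also have $m(m+2)=j^2-1$ and
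\[
\sum_{j\ge1}je^{-j^2t}\sinh(ju)\le e^{u^2/(4t)}\sum_{j\ge1}je^{-t(j-u/(2t))^2}\le C(1+u)e^{u^2/(4t)} .
\]
By \eqref{tail}, the last expression is integrable against $q_t(\cosh r\cosh u)\sinh u\,du$. So \eqref{series} converges uniformly and holds at every $\eta\in[0,\pi]$, and the sum may be taken inside the integral. This is \eqref{first}.

For \eqref{second}, take $\zeta=u+i\eta$ in the Poisson summation formula
\[
\sum_{j\in\Z}e^{-j^2t+j\zeta}=\sqrt{\frac\pi t}\,\sum_{k\in\Z}e^{(\zeta+2ik\pi)^2/(4t)} .
\]
Its imaginary part, multiplied by $e^t/\pi$, reads
\[
\frac2\pi\sum_{j\ge1}e^{-(j^2-1)t}\sin(j\eta)\sinh(ju)
=\frac{e^t}{\sqrt{\pi t}}\sum_{k\in\Z}\sin\Big(\frac{(\eta+2k\pi)u}{2t}\Big)e^{\frac{u^2-(\eta+2k\pi)^2}{4t}} .
\]
Insert this in \eqref{first}, with $0<\eta<\pi$. By \eqref{tail}, the $k$th integrand is bounded in absolute value by $Ce^{-u}e^{-(\eta+2k\pi)^2/(4t)}/\sin\eta$, so Fubini's theorem gives \eqref{second}. The case $\eta=0$ follows from the continuity of $p_t$.
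\end{proof}

The proof also shows why $H^{4n+3}$ occurs in the formula. The tubes around $\bS^3\subset\AdS$ and around $H^3\subset H^{4n+3}$ have the same volume density $J(r)$, so the two heat equations share the radial operator $D$.

\section{A consequence for the twistor space}\label{twistor}

The twistor space is the quotient of $\AdS$ by the circle generated by $T_1$. With respect to the image of the volume measure, its horizontal heat kernel $h_t$ is the mean of $p_t$ over the orbits. Along an orbit, $r$ is constant and $\cos\eta=\cos\phi\cos\theta$, where $\theta$ runs over the circle and $\phi$ is the radial coordinate of $\mathbb{CP}^1$. For $|\rho|<1$,
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{1-2\rho\cos\phi\cos\theta+\rho^2}=\frac1{\sqrt{1-2\rho^2\cos2\phi+\rho^4}} .
\]
Expanding in $\rho$ shows that the mean of $U_m(\cos\eta)$ vanishes for odd $m$, and is the Legendre polynomial $P_k(\cos2\phi)$ for $m=2k$. Thus \eqref{series} yields
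\[
h_t(r,\phi)=\frac2\pi\sum_{k\ge0}e^{-4k(k+1)t}P_k(\cos2\phi)\int_0^\infty q_t(\cosh r\cosh u)\,U_{2k}(\cosh u)\sinh^2u\,du .
\]
Apart from normalization, the formula in Section 4 of the preprint of \cite{BDW} has $(2k+1)P_k(\cosh2u)$ in place of $U_{2k}(\cosh u)$. These differ already for $k=1$, so that formula should be amended as above.

\end{document}
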